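\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
Britnell and Wildon proved that three families have the same size: set partitions of $\{1,\ldots,t\}$ with at most $n$ parts, sequences of $t$ random-to-top shuffles restoring a deck of $n$ cards, and sequences of $t$ box moves from the partition $(n)$ to itself. The sizes remain equal when cyclic adjacencies, identity shuffles and exceptional moves are forbidden. They asked for bijective proofs in Types A, B and~D. We extend their theorem to moves between any two $r$-tuples of partitions, and prove it by explicit bijections under which the three forbidden features occur at the same times. A second construction, using jeu de taquin, extends it to arbitrary sequences of inverse riffle shuffles. These results answer the question in all three types, with no restriction relating $t$ to $n$. We also describe the set partitions of Type~D.
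\end{abstract}

\title[Set partitions, shuffles and partition moves]{Bijections between set partitions, shuffles and partition moves in Types A, B and D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix integers $t\ge0$, $n\ge2$ and $r\ge1$, and write $[t]=\{1,\ldots,t\}$. In \cite[Theorem~1.1]{BW}, Britnell and Wildon prove that
\[ B_t(n)=S_t(n)=M_t(n)\qquad\text{and}\qquad B'_t(n)=S'_t(n)=M'_t(n). \]
The first three numbers count set partitions of $[t]$ with at most $n$ parts, sequences of $t$ random-to-top shuffles with trivial product, and sequences of $t$ box moves from $(n)$ to $(n)$. In the primed versions no part may contain cyclically adjacent elements, no shuffle may be the identity, and no move may be exceptional. Their proof uses characters and the descent algebra. They leave open the problem of proving the theorem bijectively when $t>n$, and the corresponding problems in Types B and~D \cite[\S7]{BW}.

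The first aim of this paper is to replace the two copies of $(n)$ by arbitrary shapes, and to prove the resulting theorem by a bijection that keeps track of every exceptional move. The second is to replace random-to-top shuffles by arbitrary inverse riffle shuffles. We begin with the objects needed for the first aim. Type~A is the case $r=1$ and Type~B is the case $r=2$.

\begin{definition}
A \emph{deck} is an arrangement of the cards $1,\ldots,n$, each with a \emph{colour} in $\Z/r\Z$. It is \emph{sorted} if it reads $1,\ldots,n$ from the top and every colour is $0$. A \emph{random-to-top shuffle} lifts the card in a given position to the top and adds a given residue to its colour. There are $rn$ such shuffles, one of which is the identity.

For $0\le b<n$, let $\delta_b$ be the deck obtained from the sorted deck by moving card $b+1$ to the top. If $r\ge2$, let $\delta_n$ be obtained from the sorted deck by giving the bottom card colour $1$.
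\end{definition}

\begin{definition}
A \emph{shape} is an $r$-tuple of partitions, and its \emph{size} is its total number of boxes. A \emph{path} is a sequence of shapes in which each step is the \emph{removal} or the \emph{addition} of one box. A \emph{move} is a removal followed by an addition. It is \emph{exceptional} if it removes, and then replaces, the lowest removable box of the first non-empty component.

A \emph{valley} of \emph{depth} $b\ge1$ is a path of $b$ removals followed by $b$ additions, whose two middle steps form a non-exceptional move. The path with no steps from a shape to itself is a valley of depth $0$.
\end{definition}

When $r=1$ no valley between shapes of size $n$ has depth $n$, since the only move on $(1)$ is exceptional.

\begin{definition}
A \emph{coloured set partition} of $[t]$ is a set partition together with a colouring $[t]\to\Z/r\Z$ in which the greatest element of each part has colour~$0$. Suppose that there are $j\le n$ parts. Name them $A_1,\ldots,A_j$ in decreasing order of their greatest elements, put $A_c=\varnothing$ for $j<c\le n$, and put $A_{n+1}=A_1$. For $0\le b\le n$, we say that $s\in[t]$ is a \emph{$b$-repeat} if either
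\begin{itemize}
\item $s\ge2$, and $s-1$ and $s$ have the same part and the same colour; or
\item $s=1$, and $1$ has colour $0$ and lies in $A_{b+1}$.
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\lambda$ and $\mu$ be shapes of size $n$ and let $I\subseteq[t]$. There are explicit bijections between the following three sets, in which $p$ ranges over the valleys from $\lambda$ to $\mu$ and $b$ denotes the depth of $p$.
\begin{itemize}
\item[(B)] The pairs $(p,\mathcal P)$, where $\mathcal P$ is a coloured set partition of $[t]$ with at least $b$ and at most $n$ parts, whose set of $b$-repeats is $I$.
\item[(S)] The pairs $(p,\sigma)$, where $\sigma$ is a sequence of $t$ random-to-top shuffles that sorts $\delta_b$ and has identity shuffles exactly at the times in $I$.
\item[(M)] The sequences of $t$ moves from $\lambda$ to $\mu$ that have exceptional moves exactly at the times in $I$.
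\end{itemize}
\end{theorem}

If $\lambda=\mu=((n),\varnothing,\ldots,\varnothing)$ then the only valley has depth $0$. Since $t\in A_1$, the condition for a $0$-repeat is cyclic. For $r=1$, taking the union over all $I$ gives $B_t(n)=S_t(n)=M_t(n)$, and taking $I=\varnothing$ gives $B'_t(n)=S'_t(n)=M'_t(n)$. For $r=2$, mark each element whose colour differs from that of its cyclic predecessor in its part. This identifies coloured set partitions with set partitions having an even number of marks in each part, and we obtain the Type~B result \cite[Theorem~4.1]{BW}. Both theorems therefore have bijective proofs. (The cases $n\le1$, excluded here, are immediate.)

By \cite[Lemma~2.2]{BW}, sequences of non-exceptional moves count multiplicities in Kronecker products with $\vartheta=\chi^{(n-1,1)}$. Hence we have a cancellation-free formula in terms of set partitions, valid for all $t$, $n$, $\lambda$ and~$\mu$.

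\begin{corollary}\label{cor:char}
Let $\lambda$ and $\mu$ be partitions of $n$. Then $\langle\chi^\lambda\vartheta^t,\chi^\mu\rangle$ is the number of pairs consisting of a valley from $\lambda$ to $\mu$, of depth $b$ say, and a set partition of $[t]$ with at least $b$ and at most $n$ parts, such that no part contains two consecutive integers and $1\notin A_{b+1}$.\qed
\end{corollary}

For example, the valleys from $(2,1)$ to itself have depths $0$, $1$, $2$, $2$. When $t=2$ we must take $A_1=\{2\}$ and $A_2=\{1\}$. This excludes only the valley of depth $1$, and so the multiplicity is $3$.

We prove Theorem~\ref{thm:main} in \S\ref{sec:proof}. In \S\ref{sec:riffle} we treat inverse riffle shuffles in Types A and~B, allowing different pile sizes at each time. That construction is independent of the first, and gives a particularly short rule proving $S'_t(n)=M'_t(n)$. In \S\ref{sec:D} we deduce the Type~D results. In \S\ref{sec:earlier} we discuss earlier work, which includes several bijective proofs of the unprimed identity $B_t(n)=M_t(n)$, and say what remains open.

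\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Define the \emph{depth} of a deck to be the least $b\ge0$ such that the cards $b+1,\ldots,n$ have colour $0$ and occur in increasing order from the top, not necessarily consecutively. Thus $\delta_b$ has depth $b$, and only the sorted deck has depth $0$. The bijection between (B) and (S) is a small extension of \cite[Lemma~2.1]{BW}.

\begin{lemma}\label{lemma:BS}
The sequences of $t$ random-to-top shuffles that sort $\delta_b$ are in bijection with the coloured set partitions of $[t]$ having at least $b$ and at most $n$ parts. Identity shuffles correspond to $b$-repeats.
\end{lemma}

\begin{proof}
Let $A_c$ be the set of times at which card $c$ is lifted, and give time $s$ the colour of the top card after the $s$th shuffle. These data determine the shuffles, and may be prescribed freely. At the end, the lifted cards are on top, with the most recently lifted first. The other cards keep their relative order and their colours.

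So if exactly $j$ different cards are lifted, the final deck is sorted if and only if these cards are $1,\ldots,j$, we have $\max A_1>\cdots>\max A_j$, these maxima have colour $0$, and $j\ge b$. This gives the bijection. A shuffle is the identity if and only if it lifts the top card and preserves its colour. The top card of $\delta_b$ has colour $0$, and is $b+1$ if $b<n$ and $1$ if $b=n$. Hence the identity shuffles occur at the $b$-repeats.
\end{proof}

To pass from (S) to (M) we show that the depth of a deck and the depth of a valley evolve by the same rule. For $0\le b,j\le n$, let $\varepsilon_j$ be $1$ if $j=n$ and $0$ otherwise, and set
\[
K(b,j)=\begin{cases}
1&\text{if $j=b-1$,}\\
rj-1-\varepsilon_j&\text{if $j=b\ge1$,}\\
r-\varepsilon_j&\text{if $j>b$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lemma:K}
Exactly $K(b,j)$ non-identity random-to-top shuffles take a given deck of depth $b$ to a deck of depth $j$.
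\end{lemma}

\begin{proof}
Suppose that card $c$ is lifted and acquires colour $g$. If $c<b$ then the cards $b,\ldots,n$ keep their relative order and colours, so the depth is unchanged. If $c\ge b$ then the cards $c+1,\ldots,n$ are in order, have colour $0$, and now lie below $c$. Card $c-1$, if it exists, also lies below $c$. The new depth is therefore $c-1$ if $g=0$, and $c$ if $g\ne0$.

Depth $b-1$ thus arises once when $b\ge1$, and each depth $j>b$ arises $(r-1)+(1-\varepsilon_j)$ times. Depth $b$ arises once if $b=0$, and
\[ r(b-1)+(r-1)+(1-\varepsilon_b)=rb-\varepsilon_b \]
times if $b\ge1$. Discarding the identity shuffle gives the result.
\end{proof}

On the side of the moves we use two standard devices. The first is Fomin's local rule \cite{Fomin}. Consider a path $\kappa\subset\rho\supset\nu$ made of an addition and a removal. If $\kappa\ne\nu$, replace $\rho$ with $\kappa\cap\nu$. If $\kappa=\nu$, suppose that the box $\rho/\kappa$ is in row $i$ of component $g$. If $i>1$, replace $\rho$ with the shape obtained from $\kappa$ by removing the last box in row $i-1$ of component $g$. If $i=1$, delete both steps and record $g$. This is a bijection onto the set of moves from $\kappa$ to $\nu$, together with $r$ copies of the empty path when $\kappa=\nu$.

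The second is \emph{cancellation}. Given a bijection $f:A\sqcup C\to B\sqcup C$ of finite sets, apply $f$ repeatedly to an element of $A$ until it reaches $B$. By injectivity no element of $C$ is visited twice, so at most $|C|+1$ applications are needed. The resulting map $A\to B$ is a bijection, whose inverse is obtained in the same way from $f^{-1}$. We use this only with $|C|<n$.

\begin{lemma}\label{lemma:local}
Consider paths with given initial and final shapes, the initial shape having size $m\le n$. There are explicit bijections as follows.
\begin{itemize}
\item[(i)] If $m\ge2$, the paths made of a non-exceptional move and then a removal correspond to the paths made of a removal and then a non-exceptional move, together with $r$ copies of each single removal.
\item[(ii)] If $m\ge2$, the paths made of two non-exceptional moves correspond to the paths made of a removal, a non-exceptional move and an addition, together with $r-1$ copies of each non-exceptional move and $r$ copies of the empty path.
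\item[(iii)] If $m=1$ and $r\ge2$, the paths made of two non-exceptional moves correspond to $r-2$ copies of each non-exceptional move together with $r-1$ copies of the empty path.
\end{itemize}
The empty path is present only if the initial and final shapes are equal.
\end{lemma}

\begin{proof}
Fomin's rule, applied to the last two steps, proves (i) with the word `non-exceptional' omitted. Let $C$ be the set of single removals between the given shapes, so that $|C|\le1$. Every non-empty shape has exactly one exceptional move, and this move does not change the shape. Hence on each side the paths whose move is exceptional form a copy of $C$. Cancelling $C$ gives~(i).

For (ii), take the paths made of a non-exceptional move followed by an arbitrary move, and apply (i) to their first three steps. We obtain the paths made of a removal, a non-exceptional move and an addition, together with $r$ copies of each move. Now let $C$ be the set of non-exceptional moves between the given shapes, so that $|C|<m$. The original paths whose second move is exceptional form a copy of $C$. Cancel it against the first of the $r$ copies of $C$ on the other side. Finally, replace each of the $r$ copies of the exceptional move, if it is present, with the empty path.

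For (iii), a shape of size $1$ is a choice of component, and a non-exceptional move is a change of component. The intermediate shape may be chosen in $r-2$ ways if the two ends differ and in $r-1$ ways if they agree. Number these choices in the order of the components.
\end{proof}

\begin{lemma}\label{lemma:valley}
Let $\lambda$ and $\mu$ have size $n$ and let $0\le j\le n$. There is an explicit bijection between
\begin{itemize}
\item[(a)] the paths from $\lambda$ to $\mu$ made of a non-exceptional move followed by a valley of depth $j$, and
\item[(b)] the pairs $(p,i)$, where $p$ is a valley from $\lambda$ to $\mu$, of depth $b$ say, and $1\le i\le K(b,j)$.
\end{itemize}
\end{lemma}

\begin{proof}
A non-exceptional move is a valley of depth $1$, which settles the case $j=0$. If $r=1$ and $j=n$ then both sets are empty. Exclude these cases.

Observe first that, for $0\le h\le n$, the paths made of $h$ removals followed by $h$ additions are in bijection with the valleys of depth at most $h$. In one direction, delete the middle move for as long as it is exceptional. In the other, insert exceptional moves in the middle until there are $2h$ steps.

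A path in (a) consists of a non-exceptional move, $j-1$ removals, a second non-exceptional move, and $j-1$ additions. Use Lemma~\ref{lemma:local}(i) to carry the first move past the $j-1$ removals, one at a time. At each of these stages the move may instead disappear, in one of $r$ ways, leaving a valley of depth $j$. This puts (a) in bijection with $r(j-1)$ copies of each valley of depth $j$, together with all paths made of $j-1$ removals, two non-exceptional moves and $j-1$ additions.

In the latter paths the two moves take place on shapes of size $n-j+1$. Apply Lemma~\ref{lemma:local}(ii) to them if $j<n$, and Lemma~\ref{lemma:local}(iii) if $j=n$. We obtain one copy of each valley of depth $j+1$, a further $r-1-\varepsilon_j$ copies of each valley of depth $j$, and $r-\varepsilon_j$ copies of each path made of $j-1$ removals and $j-1$ additions. By the observation above, these last paths correspond to the valleys of depth less than $j$.

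Since $r(j-1)+r-1-\varepsilon_j=rj-1-\varepsilon_j$, every valley of depth $b$ has now appeared exactly $K(b,j)$ times. Number its copies in the order in which they were introduced.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. An \emph{itinerary} is a walk on $\{0,\ldots,n\}$ in which each step, starting at $b$ say, is either \emph{idle} and stays at $b$, or goes to some $j$ and carries a label $i$ with $1\le i\le K(b,j)$.

For each deck and each $j$, number the non-identity shuffles that lead to depth $j$ in order of the card lifted, and then of its new colour. Record identity shuffles as idle steps. By Lemma~\ref{lemma:K}, this identifies the sequences of shuffles applied to $\delta_b$ with the itineraries starting at $b$. The sequences that sort $\delta_b$ are those whose itinerary ends at $0$.

Next we construct, for all $j$ and by induction on $t$, a bijection between
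\begin{itemize}
\item the pairs consisting of a valley from $\lambda$ to $\mu$ and an itinerary of $t$ steps from its depth to $j$, and
\item the paths from $\lambda$ to $\mu$ made of $t$ moves followed by a valley of depth~$j$,
\end{itemize}
under which idle steps correspond to exceptional moves. For $t=0$ it is the identity. For $t\ge1$, the valley and the first $t-1$ steps correspond to $t-1$ moves followed by a valley $p$. If the last step is idle, insert the exceptional move just before $p$. If it goes to $j$ with label $i$, replace $p$ with the path corresponding to $(p,i)$ in Lemma~\ref{lemma:valley}. The first case produces exactly once each path whose $t$th move is exceptional. By Lemma~\ref{lemma:valley}, the second produces exactly once each of the other paths.

Taking $j=0$ gives the bijection between (S) and (M), and Lemma~\ref{lemma:BS} gives the bijection between (B) and (S).\qed

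\medskip
Each of the $t$ steps uses Fomin's rule at most $4n$ times, so the bijections and their inverses run in time polynomial in $r$, $n$ and $t$. The same proof applies to any $r$-differential poset in the sense of \cite{Stanley}, once one fixes a local rule and one exceptional move from each element of positive rank to itself. Only the bound on $|C|$ need be reconsidered.

\section{Inverse riffle shuffles: Types A and B}\label{sec:riffle}

In this section $r\le2$, and colours $0$ and $1$ are called \emph{face-up} and \emph{face-down}. We write a shape as $\lambda=(\lambda^+,\lambda^-)$, where $\lambda^-$ is always empty if $r=1$. We draw $\lambda^+$ strictly to the south-west of $\lambda^-$, so that the difference of two nested shapes is a skew diagram.

\subsection{Shuffles, arrays and partition moves}
Let $\alpha=(\alpha_0,\ldots,\alpha_q)$ be a composition of $n$, in which zero parts are allowed.

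\begin{definition}
To perform an \emph{$\alpha$-shuffle}, distribute the cards among piles $0,\ldots,q$, so that pile $j$ has $\alpha_j$ cards and the cards in each pile keep their relative order. If $r=2$, choose any set of cards from each pile other than pile~$0$, turn it over as a block, and put it at the bottom of its pile. Then stack the piles in order, with pile $0$ at the bottom. The shuffle is the resulting (signed) permutation of the positions.
\end{definition}

For $\alpha=(n-k,k)$ these are the $k$-shuffles and oriented $k$-shuffles of \cite{BW}.

Identify a deck with the vector $x\in\Z^n$ in which $|x_c|$ is the position of card $c$ counted from the bottom, and $x_c<0$ if and only if card $c$ is face-down. An \emph{$\alpha$-instruction} is a vector $v\in\Z^n$ with exactly $\alpha_j$ entries of absolute value $j$ for each $j$, and with no negative entries if $r=1$. It prescribes that card $c$ goes to pile $|v_c|$ and, if $v_c\ne0$, finishes with the sign of $v_c$. Let $v*x$ be the resulting deck.

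Let $\alpha[x]$ be the instruction that sends the bottom $\alpha_0$ cards of $x$ to pile $0$, the next $\alpha_1$ to pile $1$, and so on, and flips nothing. Then
\begin{equation}\label{eq:idle}
\alpha[v*x]=v,\qquad\text{and}\qquad v*x=x\iff v=\alpha[x].
\end{equation}
In particular, once the starting deck is given, sequences of shuffles correspond bijectively to sequences of instructions.

By a \emph{root} we mean one of the linear forms $y\mapsto y_c$ or $y\mapsto y_c\pm y_d$, where $c\ne d$. A deck is determined by the signs that the roots take on it. The entries of $v*x$ have the same signs, and the same order of absolute values, as those of $v+\eta x$ for small $\eta>0$. Hence, for each root $f$,
\begin{equation}\label{eq:sign}
\sgn f(v*x)=\begin{cases}\sgn f(v)&\text{if $f(v)\ne0$,}\\ \sgn f(x)&\text{if $f(v)=0$.}\end{cases}
\end{equation}
Put $x_{n+1}=v_{n+1}=0$ and let $\Des x=\{i\in[n]:x_i<x_{i+1}\}$. Only the sorted deck has no descents. By~\eqref{eq:sign} we have $\Des(v*x)=v*\Des x$, where
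\begin{equation}\label{eq:des}
v*D=\{i\in[n]:v_i<v_{i+1}\}\cup\{i\in D:v_i=v_{i+1}\}.
\end{equation}

Fix a sequence $\ba=(\alpha^1,\ldots,\alpha^t)$ of compositions of $n$. A sequence of shuffles has \emph{type $\ba$} if its $s$th term is an $\alpha^s$-shuffle for each $s$. We use the same language for instructions and for moves.

\begin{definition}
An \emph{array of type $\ba$} is an $n\times t$ matrix whose $s$th column is an $\alpha^s$-instruction, taken up to permuting the rows and, if $r=2$, negating rows. A time $s$ is a \emph{repeat} of the array if the following holds whenever $z$ is a row, or the sum or difference of two rows: if $z_s\ne0$, then the first non-zero term of $z_{s-1},z_{s-2},\ldots,z_{s-t}$ has the sign of $z_s$. Here subscripts are read modulo~$t$.
\end{definition}

For $r=1$ and $k$-shuffles, an array is a multiset of at most $n$ non-empty subsets of $[t]$ covering each element exactly $k$ times. For $k=1$ it is a set partition, and $s$ is a repeat if it shares a part with its cyclic predecessor.

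Let $\LR(\theta,\rho)$ be the set of Littlewood--Richardson tableaux of skew shape $\theta$ and content $\rho$.

\begin{definition}
An \emph{$\alpha$-dissection} of $\lambda$ is a chain of shapes $\nu^0\subseteq\cdots\subseteq\nu^q=\lambda$, where $\nu^j$ has size $\alpha_0+\cdots+\alpha_j$, together with partitions $\rho^j$ and tableaux $L_j\in\LR(\nu^j/\nu^{j-1},\rho^j)$ for $1\le j\le q$. Its \emph{weight} is $(\nu^0;\rho^1,\ldots,\rho^q)$. An \emph{$\alpha$-move} from $\lambda$ to $\mu$ is a pair of $\alpha$-dissections, of $\lambda$ and of $\mu$, having the same weight. For each $\alpha$ and $\lambda$, fix any one $\alpha$-move from $\lambda$ to itself and call it \emph{exceptional}.
\end{definition}

An $(n-1,1)$-move is a move in the earlier sense, and in this case we keep the earlier choice of exceptional move. In general, the Littlewood--Richardson rule shows that there are $\langle\chi^\lambda\pi_\alpha,\chi^\mu\rangle$ $\alpha$-moves from $\lambda$ to $\mu$, where $\pi_\alpha$ is the permutation character on the $\alpha$-instructions. This motivates the definition but is not used below.

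A \emph{standard tableau} $T=(T^+,T^-)$ is a filling of a shape by $1,\ldots,n$ that increases along rows and down columns. Its \emph{row word} lists the rows from left to right, starting with the lowest. Its \emph{column word} lists the columns from bottom to top, starting with the leftmost. Insert the letter $n+1$ between the row words of $T^+$ and $T^-$, and let $\Des T$ be the set of $i\in[n]$ such that $i+1$ precedes $i$ in the resulting word. The only standard tableau without descents is the one of shape $((n),\varnothing)$.

\begin{theorem}\label{thm:riffle}
\emph{(a)} Let $\lambda$ be a shape of size $n$. For each standard tableau $T$ of shape $\lambda$, let $x^T$ be any deck with $\Des x^T=\Des T$. There is an explicit bijection between
\begin{itemize}
\item the pairs $(T,\sigma)$, where $T$ is a standard tableau of shape $\lambda$ and $\sigma$ is a sequence of shuffles of type $\ba$, and
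\item the pairs $(m,T')$, where $m$ is a sequence of moves of type $\ba$ starting at $\lambda$ and $T'$ is a standard tableau of its final shape.
\end{itemize}
Identity shuffles and exceptional moves occur at the same times, and $\sigma$ takes $x^T$ to a deck with descent set $\Des T'$. In particular, the sequences of moves from $\lambda$ to $((n),\varnothing)$ correspond to the pairs $(T,\sigma)$ such that $\sigma$ sorts $x^T$.

\emph{(b)} There are explicit bijections between the arrays of type $\ba$, the sequences of shuffles of type $\ba$ with trivial product, and the sequences of moves of type $\ba$ from $((n),\varnothing)$ to itself. Repeats, identity shuffles and exceptional moves occur at the same times.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:riffle}}
Apart from Littlewood--Richardson tableaux, all tableaux below have distinct entries from a totally ordered set. We need four classical facts. The first three are in \cite[Chapters~1--3 and~5]{Fulton} and the last is in \cite[\S\S2--3]{BSS}.
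\begin{itemize}
\item[(F1)] The row and column words of a skew tableau are Knuth equivalent to each other and to those of its rectification. The product $U\cdot V$ is the tableau of partition shape whose word is Knuth equivalent to the concatenation of the words of $U$ and $V$. Knuth equivalence survives restriction to an interval of the alphabet. In particular it preserves the relative order of two consecutive letters.
\item[(F2)] Given a tableau $E$ of partition shape $\rho$, the tableaux of skew shape $\theta$ that rectify to $E$ are in explicit bijection with $\LR(\theta,\rho)$.
\item[(F3)] Given a tableau $V$ of partition shape $\mu$, the factorizations $V=U\cdot R$ with $U$ of shape $\nu$ and $R$ of shape $\rho$ are in explicit bijection with $\LR(\mu/\nu,\rho)$. By transposing and using (F2), the same holds for the factorizations $V=R\cdot U$.
\item[(F4)] Let $A$ and $B$ be skew tableaux such that the shape of $B$ extends the shape of $A$. To \emph{switch} them, take the entries of $A$ in decreasing order; for each, perform a jeu de taquin slide of $B$ into its box, and put the entry in the box vacated. This gives tableaux $B'$ and $A'$, Knuth equivalent to $B$ and $A$, with $A'$ extending $B'$. Switching $B'$ and $A'$ restores $A$ and $B$.
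\end{itemize}

Our plan is to let instructions act on standard tableaux in such a way that~\eqref{eq:des} still governs descents. We first explain how to attach one pile to a tableau.

\begin{lemma}\label{lemma:attach}
Fix a shape $\nu$, a partition $\rho$ and a set $Z$ of $|\nu|+|\rho|$ cards. Consider all data consisting of a decomposition $Z=Z_0\sqcup Z_+\sqcup Z_-$, with $Z_-=\varnothing$ if $r=1$; a tableau $U$ of shape $\nu$ on $Z_0$; and a tableau $R$ of shape $\rho$ on $Z_+\sqcup Z_-$, for the order that puts $Z_+$ before $Z_-$ and is natural on each. Let $R^\pm$ be the rectification of the part of $R$ on $Z_\pm$, and set
\[ V=(R^+\cdot U^+,\;U^-\cdot R^-). \]
Then the data giving a fixed tableau $V$ on $Z$, of shape $\mu$, are in explicit bijection with $\LR(\mu/\nu,\rho)$.
\end{lemma}

\begin{proof}
Let $\rho^\pm$ denote the shape of $R^\pm$. By (F2), specifying $R$ is equivalent to specifying $R^+$, $R^-$ and an element of $\LR(\rho/\rho^+,\rho^-)$. The factorizations of $V^+$ and $V^-$ determine $Z_0$, $Z_+$ and $Z_-$. So by (F3) the data giving $V$ correspond to
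\begin{equation}\label{eq:triples}
\bigsqcup_{\rho^+,\,\rho^-}\LR(\mu^+/\nu^+,\rho^+)\times\LR(\mu^-/\nu^-,\rho^-)\times\LR(\rho/\rho^+,\rho^-).
\end{equation}
Now let $E$ be the standard tableau of shape $\rho$ filled row by row. By (F2), $\LR(\mu/\nu,\rho)$ corresponds to the tableaux $(S^+,S^-)$ of shape $\mu/\nu$ that rectify to $E$. To choose such a tableau is to choose a factorization $E=E^+\cdot E^-$, and then tableaux $S^\pm$ of shapes $\mu^\pm/\nu^\pm$ rectifying to $E^\pm$. By (F3) and (F2), these choices also correspond to~\eqref{eq:triples}.
\end{proof}

\begin{lemma}\label{lemma:action}
There is an explicit bijection $(T,v)\mapsto(m,v*T)$ from the pairs consisting of a standard tableau of shape $\lambda$ and an $\alpha$-instruction, to the pairs consisting of an $\alpha$-move starting at $\lambda$ and a standard tableau of its final shape. It satisfies $\Des(v*T)=v*\Des T$.
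\end{lemma}

\begin{proof}
Write $c\prec d$ if $v_c$ comes before $v_d$ in the list $0,1,-1,2,-2,\ldots$, or if $v_c=v_d$ and $c<d$. A \emph{run} is a maximal interval of $[n]$ on which $v$ is constant.

\emph{Step 1.} List the runs in their natural order. Repeatedly interchange the first two adjacent runs that are out of order for $\prec$. At each interchange, switch the corresponding subtableaux of $T^+$, and also those of $T^-$. We arrive at a tableau $\widetilde T$ of shape $\lambda$ that is increasing for $\prec$. By (F4), for fixed $v$ the map $T\mapsto\widetilde T$ is a bijection onto the set of such tableaux.

\emph{Step 2.} Let $\nu^j$ be the shape occupied in $\widetilde T$ by the cards with $|v_c|\le j$, and let $U_0$ be the part of $\widetilde T$ in $\nu^0$. For $j\ge1$, use (F2) to replace the part in $\nu^j/\nu^{j-1}$ with its rectification $R_j$, of shape $\rho^j$ say, and a tableau $L_j\in\LR(\nu^j/\nu^{j-1},\rho^j)$. Thus $(T,v)$ is equivalent to an $\alpha$-dissection of $\lambda$, of weight $(\nu^0;\rho^1,\ldots,\rho^q)$, together with an arbitrary instruction $v$ and arbitrary $\prec$-increasing tableaux $U_0,R_1,\ldots,R_q$ of shapes $\nu^0,\rho^1,\ldots,\rho^q$ on its piles.

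\emph{Step 3.} For $j=1,\ldots,q$ in turn, apply Lemma~\ref{lemma:attach} to $U_{j-1}$ and $R_j$, with $Z_\pm=\{c:v_c=\pm j\}$. This replaces them, and the sets $Z_\pm$, with a tableau $U_j$ on the union of piles $0,\ldots,j$ and a Littlewood--Richardson tableau of content $\rho^j$ in the new boxes. Set $v*T=U_q$. Each replacement is bijective. Hence $(v,U_0,R_1,\ldots,R_q)$ is equivalent to the standard tableau $v*T$ together with an $\alpha$-dissection of its shape, again of weight $(\nu^0;\rho^1,\ldots,\rho^q)$.

The two dissections form the move $m$, and we have the required bijection. By (F1), $\Des(v*T)$ may be read from the concatenation of row words
\[ R_q^+\cdots R_1^+\,U_0^+\;(n+1)\;U_0^-\,R_1^-\cdots R_q^-. \]
The values $v_c$ weakly decrease along this word. So if $v_i\ne v_{i+1}$, then $i$ is a descent exactly when $v_i<v_{i+1}$. If $v_n=0$, then card $n$ stays in its component, so $n\in\Des(v*T)$ if and only if $n\in\Des T$.

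Finally suppose that $i<n$ and $v_i=v_{i+1}$. Then $i$ and $i+1$ lie in one run, and are consecutive for both $<$ and $\prec$. In Step~1 every card stays in its component, and the part of the run in each component keeps its Knuth class. So the order of $i$ and $i+1$ in the row word is preserved. By (F1) it is also preserved by the rectifications that produce $R_j$ and $R_j^\pm$. This proves that $\Des(v*T)$ is given by~\eqref{eq:des}.
\end{proof}

The next lemma provides a counterpart to the identity shuffle.

\begin{lemma}\label{lemma:fix}
Given a standard tableau $T$, let $x(T)$ be the deck that reads, from the top, the row word of $T^+$ face-up, and then the reversed column word of $T^-$ face-down. Let $e(T)=\alpha[x(T)]$. Then $\Des x(T)=\Des T$ and $e(T)*T=T$.
\end{lemma}

\begin{proof}
Listing $1,\ldots,n+1$ in decreasing order of the entries of $x(T)$ gives the row word of $T^+$, then $n+1$, then the column word of $T^-$. The first claim follows from (F1).

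Write $e=e(T)$. On $T^+$ the values $e_c$ are non-negative and weakly decrease along the row word. We claim that every entry of $T^+$ stays in its row during Step~1. Suppose that this is so up to the switch of an inner subtableau $A$ with an outer subtableau $B$, both non-empty. The value of $e$ on $A$ exceeds its value on $B$. So every entry of $B$ is in a row weakly above every entry of $A$. A slide of $B$ into a box of $A$ therefore never finds an entry of $B$ directly below the hole, and is horizontal. This proves the claim.

On $T^-$ the values $e_c$ are non-positive, and $|e_c|$ weakly increases along the column word. The transposed argument shows that every entry of $T^-$ stays in its column.

Cards with equal values of $e$ are ordered in the same way by $<$ and $\prec$. It follows from (F1) that $R_q^+,\ldots,R_1^+,U_0^+$ are Knuth equivalent to the successive segments of the row word of $T^+$ on which $e$ equals $q,\ldots,1,0$. Likewise $U_0^-,R_1^-,\ldots,R_q^-$ are Knuth equivalent to the successive segments of the column word of $T^-$ on which $e$ equals $0,-1,\ldots,-q$. The two products are therefore $T^+$ and $T^-$.
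\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riffle}]
By Lemma~\ref{lemma:fix}, the bijection in Lemma~\ref{lemma:action} sends $(T,e(T))$ to $(m_T,T)$, for some move $m_T$ from the shape of $T$ to itself. For each $T$, interchange the outputs $(m_T,T)$ and $(m_0,T)$, where $m_0$ is the exceptional move on this shape. We still have a bijection, the tableaux $v*T$ are unchanged, and now
\begin{equation}\label{eq:exc}
\text{the move produced by $(T,v)$ is exceptional}\iff v=e(T).
\end{equation}

For (a), put $T_0=T$ and $x^0=x^T$, and let $v^1,\ldots,v^t$ be the instructions corresponding to $\sigma$. At time $s$, let $u^s$ be the image of $v^s$ under the map that interchanges the $\alpha^s$-instructions $\alpha^s[x^{s-1}]$ and $e(T_{s-1})$ and fixes all others. Set
\[ x^s=v^s*x^{s-1},\qquad T_s=u^s*T_{s-1}. \]
Let the $s$th move be the one produced by $(T_{s-1},u^s)$, and let $T'=T_t$.

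The interchange at time $s$ depends only on $T$ and the earlier steps. Hence $(T,v^1,\ldots,v^t)\mapsto(T,u^1,\ldots,u^t)$ is a bijection. Following it with $t$ applications of Lemma~\ref{lemma:action} shows that $(T,\sigma)\mapsto(m,T')$ is a bijection. By~\eqref{eq:idle} and~\eqref{eq:exc}, the $s$th shuffle is the identity if and only if the $s$th move is exceptional.

Suppose inductively that $\Des x^{s-1}=\Des T_{s-1}=D$. One of the two interchanged instructions fixes $x^{s-1}$ and the other fixes $T_{s-1}$. So both fix $D$ under~\eqref{eq:des}. Hence $u^s*D=v^s*D$ in every case, and $\Des x^s=\Des T_s$. This proves (a).

In (b), the bijection between shuffles and moves is the case $\lambda=((n),\varnothing)$ of (a). For the arrays, let $h_1,\ldots,h_n$ be the rows of the matrix with columns $v^1,\ldots,v^t$, and let $h_{n+1}=0$. Order $\Z^t$ by comparing the last coordinate in which two vectors differ. Iterating~\eqref{eq:des} shows that the instructions sort a deck $x$ if and only if
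\begin{equation}\label{eq:rows}
h_1\ge\cdots\ge h_n\ge h_{n+1},\quad\text{and $h_i>h_{i+1}$ for all $i\in\Des x$.}
\end{equation}
Every array has exactly one representative with $h_1\ge\cdots\ge h_n\ge0$. Taking $x$ to be sorted gives the bijection between arrays and shuffles.

By~\eqref{eq:sign}, the $s$th shuffle is the identity if and only if $f(v^s)$ and $f(x^{s-1})$ have the same sign for every root $f$ with $f(v^s)\ne0$. Since $x^0=x^t$, iterating~\eqref{eq:sign} shows that for such a root the sign of $f(x^{s-1})$ is that of the first non-zero term of $f(v^{s-1}),\ldots,f(v^{s-t})$, with superscripts read modulo $t$. So the identity shuffles occur exactly at the repeats.
\end{proof}

\subsection{The random-to-top case}\label{sec:example}
For $r=1$ and $\alpha^s=(n-1,1)$, the bijection in Theorem~\ref{thm:riffle}(b) reduces to the following rule. Start with the sorted deck and the one-row tableau. Before each shuffle, let $a$ be the top card and let $a'$ be the last entry in the first column of the tableau. If the shuffle lifts card $c$, let $c'$ be the image of $c$ under the interchange of $a$ and $a'$. Delete $c'$ from the tableau by a jeu de taquin slide, and then column-insert it. The box lost and the box gained form the move. No further adjustment is needed, since deleting and reinserting $a'$ gives the exceptional move.

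By \cite[Proposition~7.2]{BW}, the sequence
\[ (5),\ (4,1),\ (3,2),\ (4,1),\ (3,2),\ (2,2,1),\ (3,2),\ (4,1),\ (5) \]
does not arise from the RSK shapes of any sequence of random-to-top shuffles. Under our bijection it arises as follows, where slashes separate rows.
\begin{center}
\begin{tabular}{cccl}
\toprule
time&card lifted&deck&tableau\\
\midrule
1&5&51234&$1234/5$\\
2&2&25134&$134/25$\\
3&1&12534&$1234/5$\\
4&3&31254&$124/35$\\
5&4&43125&$12/35/4$\\
6&3&34125&$125/34$\\
7&2&23415&$1345/2$\\
8&1&12345&$12345$\\
\bottomrule
\end{tabular}
\end{center}
The set partition is $\{3,8\},\{2,7\},\{4,6\},\{5\},\{1\}$. Here $c'=c$ throughout. To see why the interchange is needed, note that before time $4$ we have $a=1$ and $a'=5$. Lifting card $1$ would be the identity shuffle, but deleting and reinserting $1$ would give the non-exceptional move through $(3,1)$.

\section{Cheating shuffles: Type D}\label{sec:D}

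\subsection{Type D set partitions, shuffles and partition moves}
Let $r=2$, and suppose that every composition $\alpha$ in this section has $\alpha_0\ge1$. The following definition extends the one in \cite[\S5]{BW}.

\begin{definition}
A \emph{cheating $\alpha$-shuffle} is an $\alpha$-shuffle followed, if it flips an odd number of cards, by a flip of the bottom card. For $\alpha=(n-1,1)$ it is a \emph{cheating random-to-top shuffle}.
\end{definition}

Theorem~5.1 of \cite{BW} equates the numbers of shuffle sequences and move sequences in part (a) below. No direct description of the corresponding set partitions was found there.

\begin{theorem}\label{thm:D}
In each of \emph{(a)} and \emph{(b)} there are explicit bijections between the three sets listed, under which repeats, identity shuffles and exceptional moves occur at the same times. In \emph{(a)}, a repeat means a $0$-repeat.
\begin{itemize}
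\item[(a)] The coloured set partitions of $[t]$ with at most $n$ parts, with a sign attached if there are exactly $n$ parts; the sequences of $t$ cheating random-to-top shuffles with trivial product; the sequences of $t$ moves from $((n),\varnothing)$ to either $((n),\varnothing)$ or $(\varnothing,(n))$.
\item[(b)] The arrays of type $\ba$, with a sign attached if no row is zero; the sequences of cheating shuffles of type $\ba$ with trivial product; the sequences of moves of type $\ba$ from either $((n),\varnothing)$ or $(\varnothing,(n))$ to $((n),\varnothing)$.
\end{itemize}
\end{theorem}

In the notation of \cite{BW}, where $\dagger$ indicates Type~B and $\ddagger$ indicates Type~D, part (a) proves bijectively that
\begin{align*}
S^\ddagger_t(n)=M^\ddagger_t(n)&=2B^\dagger_t(n)-B^\dagger_t(n-1),\\
S^{\ddagger\prime}_t(n)=M^{\ddagger\prime}_t(n)&=2B^{\dagger\prime}_t(n)-B^{\dagger\prime}_t(n-1).
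\end{align*}

\subsection{Proof of Theorem~\ref{thm:D}}
We reduce to Type~B by the following lemma.

\begin{lemma}\label{lemma:cheat}
The sequences of cheating shuffles of type $\ba$ with trivial product are in explicit bijection with the sequences of ordinary shuffles of type $\ba$ that sort either $\delta_0$ or $\delta_n$. The times of the identity shuffles are preserved.
\end{lemma}

\begin{proof}
Write $x\sim y$ if the decks $x$ and $y$ differ at most in the orientation of the bottom card. The signs of $x_c+x_d$ and $x_c-x_d$ record precisely which of the cards $c$ and $d$ is higher, and the orientation of the higher card. So $x\sim y$ if and only if these signs are the same for $x$ and $y$ whenever $c\ne d$. From~\eqref{eq:sign} and the assumption $\alpha_0\ge1$ we get
\begin{equation}\label{eq:sim}
x\sim y\implies v*x\sim v*y\ \text{ and }\ \alpha[x]=\alpha[y].
\end{equation}
It follows that~\eqref{eq:idle} remains true when the cheating flip is included. Hence sequences of cheating shuffles applied to $\delta_0$ also correspond bijectively to sequences of instructions.

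Apply one sequence of instructions to $\delta_0$ twice, with and without cheating. By~\eqref{eq:sim}, the two decks are equivalent at all times, and identity shuffles occur at the same times. The cheating deck always has an even number of face-down cards. It therefore finishes at $\delta_0$ if and only if the other deck finishes at $\delta_0$ or $\delta_n$. This says that the product of the ordinary shuffles is either the identity or the flip of the bottom position. Equivalently, these shuffles sort $\delta_0$ or $\delta_n$.
\end{proof}

There is exactly one valley from $((n),\varnothing)$ to itself, and it has depth $0$. There is exactly one valley from $((n),\varnothing)$ to $(\varnothing,(n))$, and it has depth $n$. Moreover $n$-repeats and $0$-repeats are the same, because $A_{n+1}=A_1$. Part~(a) now follows from Lemma~\ref{lemma:cheat} and Theorem~\ref{thm:main}, with the sign recording which of the two decks is sorted.

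For (b), the shapes $((n),\varnothing)$ and $(\varnothing,(n))$ each have one standard tableau. The descent sets are $\varnothing=\Des\delta_0$ and $\{n\}=\Des\delta_n$, respectively. So Lemma~\ref{lemma:cheat} and Theorem~\ref{thm:riffle}(a) give the bijection between shuffles and moves. By~\eqref{eq:rows}, the instruction sequences that sort $\delta_0$ correspond to all arrays, and those that sort $\delta_n$ correspond to the arrays with no zero row. A sequence of the second kind also sorts $\delta_0$, and by~\eqref{eq:sim} its identity shuffles occur at the same times from either starting deck. By Theorem~\ref{thm:riffle}(b), these times are the repeats.\qed

\section{Earlier work on shuffles and vacillating tableaux, and two open problems}\label{sec:earlier}

Sequences of moves are also known as vacillating tableaux, and much is known about them when exceptional moves are not tracked. Summed over all $I$, the equality of (B) and (M) in Theorem~\ref{thm:main} is equivalent to Stanley's expansion of powers of the down-up operator by Stirling numbers \cite[Proposition~4.9]{Stanley}. Fomin's theory \cite{Fomin} makes that expansion bijective, and Wu and Yan \cite{WY} give a recent treatment in $r$-differential posets. For $r=1$, bijections proving $B_t(n)=M_t(n)$ for all $t$ and $n$ were given by Benkart, Halverson and Harman \cite{BHH}, who allow an arbitrary final shape, and by Krattenthaler \cite{Krattenthaler}. We claim no novelty for these unprimed results.

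For non-exceptional moves, Goupil and Chauve \cite{GC} gave a bijection that starts at $(n)$ and requires $n$ to be large compared with $t$. For general $n$, the multiplicities in $\vartheta^t$ are obtained in \cite{BHH} by binomial inversion, and Sundaram \cite{Sundaram} studies them using symmetric functions. The numerical equalities in our theorems can likewise be recovered by inclusion and exclusion, starting from Stanley's expansion or from Solomon's homomorphism \cite{Solomon}. The contribution here is the direct matching of repeats, identity shuffles and exceptional moves. To our knowledge, no direct bijection proving the primed identities for all $t$ and $n$ was previously known in any of the three types.

Apart from the interchange of $a$ and $a'$, and the use of column insertion, the rule in \S\ref{sec:example} is the delete-insert algorithm of Halverson and Lewandowski \cite{HL}. Berikkyzy, Harris, Pun, Yan and Zhao \cite{BHPYZ} determined the sequences that this algorithm sends to a one-row tableau. After the card labels are reversed, their result gives a bijective proof of $S_t(n)=M_t(n)$. Lemma~\ref{lemma:action} extends the delete-insert step to all compositions and to Type~B. Pairs of chains of Littlewood--Richardson tableaux, as in our $\alpha$-moves, were used by Avella-Alaminos and Vallejo \cite{AV} in an RSK correspondence for three-dimensional matrices; this is the setting of Theorem~\ref{thm:riffle}(b) for $r=1$ and $t=3$, with repeats ignored.

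Equation~\eqref{eq:sign} is the action of faces on chambers used by Bidigare, Hanlon and Rockmore \cite{BHR}. That descent sets evolve autonomously under this action is an instance of the results of Athanasiadis and Diaconis \cite{AD}. Fulman \cite{Fulman} showed that, at each fixed time, the RSK shape of a shuffled deck has the distribution of a Markov chain on partitions. Pang \cite{Pang} explained this using a different chain on permutations. In Theorem~\ref{thm:riffle} the deck itself is shuffled, and a tableau with the same descent set is carried alongside it. The unprimed Type~D count in \S\ref{sec:D} is a count of orbits, of the kind that appears in Tanabe's work on centralizer algebras \cite{Tanabe}.

Two cases are not covered by our results. First, Theorem~\ref{thm:D} assumes that pile $0$ is non-empty, and so omits the cheating $n$-shuffles. Second, Theorem~\ref{thm:main} prescribes both end shapes but uses only random-to-top shuffles, while Theorem~\ref{thm:riffle} allows all compositions but controls the final tableau only through its descent set. It would be interesting to construct, for each $\lambda$ and $\mu$, an explicit family of starting decks that serves for all compositions at once. In Type~A their descent sets would give a combinatorial rule for the inner product of $\chi^\lambda\chi^\mu$ with every ribbon character.

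\end{document}
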